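\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ph}{\varphi}
\newcommand{\db}{\bar d}

\begin{document}

\title{The $\log\log n$ threshold for one-sided almost specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Climenhaga and Pavlov proved that a subshift with one-sided almost specification and a bounded mistake function $g$ has a unique measure of maximal entropy, and asked whether any unbounded $g$ suffices. We show that $\liminf g(n)/\log\log n<1/2$ is enough. Under this hypothesis every Bowen potential has a unique equilibrium state, which is Bernoulli. The order $\log\log n$ is optimal, and for measures of maximal entropy with disjoint supports the threshold is $\log_2\log_2 n$ up to an additive constant. The other conclusions from the bounded case (equidistribution of periodic orbits, exponential decay of correlations, and the central limit theorem) can fail for every unbounded $g$.
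\end{abstract}

\maketitle

\section{Introduction}

By the variational principle, the topological entropy of a subshift is the largest entropy of an invariant probability measure on it. A measure attaining this value is a \textbf{measure of maximal entropy (MME)}, and a subshift with just one such measure is \textbf{intrinsically ergodic}. More generally, one can add the integral of a potential to the entropy and ask whether the maximizer, called an \textbf{equilibrium state}, is unique. Bowen \cite{Bowen} showed that it is when the shift has specification and the potential has what is now called the Bowen property.

Many shifts have only the weaker \textbf{almost specification} property of Pfister and Sullivan \cite{PS}, in which words can be concatenated after changing at most $g(n)$ letters in each word of length $n$. This does not imply intrinsic ergodicity \cite{KOR,P1}, even when $g\equiv4$ \cite{P1}. Climenhaga and Pavlov \cite{CP} introduced \textbf{left almost specification (LAS)}, in which two words can be joined by changing only the left one. Their main theorem says that LAS with bounded $g$ gives a unique MME. This measure is Bernoulli, is the limit of the periodic orbit measures, and satisfies exponential decay of correlations and the central limit theorem for H\"older observables. They also built a shift with several MMEs that has LAS with $g(n)=1+2\lfloor\log_2\log_2n\rfloor$, and asked whether any unbounded $g$ forces uniqueness \cite[Question 1.5]{CP}.

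Our main result answers this question. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:main}
Let $X$ be a subshift with LAS for a mistake function $g$ such that
\begin{equation}\label{eqn:hyp}
\liminf_{n\to\infty}\frac{g(n)}{\log\log n}<\frac12.
\end{equation}
Then every potential with the Bowen property has a unique equilibrium state $\mu$, and $(X,\sigma,\mu)$ is Bernoulli. In particular, $X$ is intrinsically ergodic.
\end{theorem}

The counterexample in \cite{CP} has two MMEs with disjoint supports. We determine exactly which mistake functions allow this.

\begin{theorem}\label{thm:disjoint}
Let $g$ be a mistake function. There is a subshift with LAS for $g$ that has two MMEs with disjoint supports if and only if
\begin{equation}\label{eqn:disjoint}
\liminf_{n\to\infty}\big(g(n)-\log_2\log_2n\big)>-\infty.
\end{equation}
\end{theorem}

Recoding a subshift can change its mistake function by a constant factor, so the conjugacy-invariant form of the uniqueness problem concerns the order of growth of $g$. The two theorems settle it.

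\begin{corollary}\label{cor:order}
For a mistake function $g$, the following are equivalent.
\begin{enumerate}
\item Every subshift with LAS for a mistake function that is $O(g)$ is intrinsically ergodic.
\item $\liminf_{n\to\infty}g(n)/\log\log n=0$.
\end{enumerate}
\end{corollary}

Indeed, Theorem \ref{thm:main} shows that (2) implies (1), and if (2) fails then some integer multiple of $g$ satisfies \eqref{eqn:disjoint}.

\begin{remark}
It is stated without proof in \cite{CP}, after Question 1.5, that higher-power presentations give examples with several MMEs and $g(n)<C\log\log n$ for arbitrarily small $C$. By Theorem \ref{thm:main} this is incorrect for $C<1/2$. Passing to a higher power merges only those changes that fall in the same block, so it need not divide their number by the block length.
\end{remark}

Theorem \ref{thm:main} retains two of the conclusions from the bounded case. None of the other three survives for any unbounded $g$.

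\begin{theorem}\label{thm:fail}
Let $g$ be a nondecreasing unbounded mistake function. Each of the following occurs for some subshift that has LAS for $g$ and a unique MME $\mu$.
\begin{enumerate}
\item[(a)] The periodic orbit measures do not converge to $\mu$.
\item[(b)] There is a Lipschitz function $\psi$ of mean zero for which the laws of $S_n\psi/\sqrt n$ under $\mu$ are not tight. Hence the central limit theorem fails, and the correlations of $\psi$ are not even summable.
\end{enumerate}
\end{theorem}

We do not determine the best constant in \eqref{eqn:hyp}.

\begin{question}
What is the largest $c$ such that LAS with $\liminf g(n)/\log\log n<c$ implies intrinsic ergodicity?
\end{question}

Our results give $1/2\le c\le1/\log2$. By Theorem \ref{thm:disjoint}, an example lowering the upper bound would need MMEs whose supports meet.

The proof in \cite{CP} goes through a countable-state Markov shift and yields the properties ruled out by Theorem \ref{thm:fail}, so a different method is needed. We concatenate independent samples from an equilibrium state, cut at random lengths of order $n$. A change at distance $t$ from the start of a piece costs about $\log t$ in entropy, and \eqref{eqn:hyp} provides scales $n$ at which the total cost per piece is below $\frac12\log n$. If uniqueness or the Bernoulli property fails, then about half of the digits of each length can be read off from the result. This is worth $\frac12\log n$, and the variational principle is violated.

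The idea of gaining entropy from the positions of the junctions between words typical for different measures is due to Pavlov \cite{P1,P2}. He used it for specification with gaps of length $f(n)$, and obtained uniqueness and the K-property when $\liminf f(n)/\log n=0$; see \cite{Wang} for further work on the K-property. Under LAS the changes may occur anywhere in a word, and their positions may depend on all that has been built so far. Our coupling argument for the Bernoulli property is in the spirit of Rudolph's nesting method \cite{Rudolph}. Austin \cite{Austin} has recently related the Bernoulli property of unique equilibrium measures to differentiability of the pressure; we do not use this. The example for Theorem \ref{thm:disjoint} is a sharpening of the coded shifts in \cite{CP,P1}.

Definitions are collected in \S\ref{sec:defs}. We prove Theorem \ref{thm:main} in \S\ref{sec:main}, and Theorems \ref{thm:disjoint} and \ref{thm:fail} in \S\ref{sec:other}.

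\section{Definitions and preliminaries}\label{sec:defs}

\subsection{Symbolic dynamics}

Let $A$ be a finite alphabet, and give $A^\ZZ$ the metric $2^{-\min\{|i|:x_i\ne y_i\}}$ and the left shift $\sigma$. A \textbf{subshift} is a nonempty closed invariant set $X\subset A^\ZZ$. Its \textbf{language} $\LL(X)$ consists of the finite words occurring in its points, and $\LL_n(X)$ consists of those of length $n$. We write $x_I$ for the restriction of $x$ to an interval of integers $I$, and $[w]$ for the cylinder $\{x:x_{[1,|w|]}=w\}$. The Hamming distance between words of equal length is $d_H$. For a set of words $T$ we put $d_H(w,T)=\min_{v\in T}d_H(w,v)$, which is $\infty$ if $T$ is empty.

\subsection{Thermodynamic formalism for subshifts}

A \textbf{potential} is a continuous function $\ph\colon X\to\mathbb R$. Put $S_n\ph=\sum_{i=1}^n\ph\circ\sigma^i$ and $\Phi(w)=\sup_{[w]\cap X}S_{|w|}\ph$. The potential has the \textbf{Bowen property} if $|S_n\ph(x)-S_n\ph(y)|$ is bounded over all $n$ and all $x,y\in X$ with $x_{[1,n]}=y_{[1,n]}$. H\"older potentials have this property. The \textbf{pressure} is
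\[
P(\ph)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\LL_n(X)}e^{\Phi(w)}=\max_\mu\Big(h(\mu)+\int\ph\,d\mu\Big),
\]
where $\mu$ runs over invariant probability measures on $X$. The maximizers are the equilibrium states. They form a convex set, and almost all ergodic components of an equilibrium state are equilibrium states \cite{Walters}. The topological entropy is $h(X)=P(0)$.

We write $H$ for Shannon entropy. Gibbs' inequality says that $H(Z)\le-\EE\log p(Z)$ for any weights $p$ of total mass at most $1$. It has the following consequence.

\begin{lemma}\label{lem:gibbs}
If $Z$ is a random word in $\LL(X)$ of length at most $n$, then
\[
H(Z)+\EE\Phi(Z)-P(\ph)\EE|Z|\le\log\sum_{w\in\LL(X),\,|w|\le n}e^{\Phi(w)-|w|P(\ph)}=o(n).
\]
\end{lemma}

For Theorem \ref{thm:fail}(b) only, we need the equal-length case of a theorem of Garc\'ia-Ramos and Pavlov.

\begin{lemma}[\cite{GRP}]\label{lem:extender}
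Let $\mu$ be an ergodic MME of a subshift $X$ with $h(X)>0$, and let $v,w\in\LL_n(X)$. If replacing an occurrence of $v$ by $w$ in a point of $X$ always gives a point of $X$, then $\mu[v]\le\mu[w]$.
\end{lemma}

\subsection{Specification properties}

A \textbf{mistake function} is a function $g\colon\NN\to\NN=\{1,2,\dots\}$ with $g(n)/n\to0$.

\begin{definition}
A subshift $X$ has \textbf{LAS} for $g$ if for all $u,v\in\LL(X)$ there is $\bar u$ with $d_H(\bar u,u)\le g(|u|)$ and $\bar uv\in\LL(X)$. It has \textbf{right almost specification (RAS)} for $g$ if for all $u,v\in\LL(X)$ there is $\bar v$ with $d_H(\bar v,v)\le g(|v|)$ and $u\bar v\in\LL(X)$.
\end{definition}

Reflecting sequences about the origin exchanges LAS and RAS. It preserves every other hypothesis and conclusion in our theorems. We therefore work with RAS throughout, so that words are built from left to right.

\subsection{Statistical properties}

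The \textbf{periodic orbit measures} of $X$ are the uniform measures on the sets $\{x\in X:\sigma^nx=x\}$. A measure is \textbf{Bernoulli} if the system it defines is isomorphic to an i.i.d.\ process, possibly a trivial one.

For measures $\alpha,\alpha'$ on $A^m$ with the same mass, let $\db(\alpha,\alpha')$ be the least value of $\int\frac1md_H\,d\theta$ over measures $\theta$ with marginals $\alpha$ and $\alpha'$. On probability measures $\db$ is a metric, bounded by the total variation distance $\|\alpha-\alpha'\|$.

The \textbf{past} of $x$ is $x^-=x_{(-\infty,0]}$. For an invariant measure $\mu$, let $\mu^-$ be the law of $x^-$, let $\mu^m$ be the law of $x_{[1,m]}$, and let $\mu^m_\xi$ be the conditional law of $x_{[1,m]}$ given $x^-=\xi$. Whether or not $\mu$ is ergodic,
\begin{equation}\label{eqn:cond}
H(x_{[1,m]}\mid x^-)=mh(\mu).
\end{equation}
An ergodic measure is \textbf{very weak Bernoulli} if $\inf_m\int\db(\mu^m_\xi,\mu^m)\,d\mu^-(\xi)=0$. By Ornstein's theory, such a measure is Bernoulli \cite{Ornstein,Shields}.

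\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In \S\ref{sec:sep} and \S\ref{sec:nonB} we show that a failure of either conclusion produces an equilibrium state whose past can be used to detect a cut. These two subsections do not use RAS. In \S\S\ref{sec:random}--\ref{sec:complete} we show that \eqref{eqn:hyp} excludes such a measure.

\subsection{Separating measures}\label{sec:sep}

A \textbf{test of length $m$} assigns measurably to each past $\xi$ a probability distribution on the subsets of $A^m$. To \textbf{draw $T$ from $\xi$} is to sample this distribution using fresh independent randomness.

\begin{definition}\label{def:sep}
An invariant measure $\mu$ is \textbf{separating} if there is $\epsilon>0$ with the following property. For every $\delta>0$ and all sufficiently large $m$, there is a test of length $m$ such that, when $x$ has law $\mu$ and $T$ is drawn from $x^-$,
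\begin{enumerate}
\item[(S1)] $\PP(x_{[1,m]}\notin T)\le\delta$;
\item[(S2)] $\PP(d_H(w,T)\le\epsilon m)\le\frac12$ for every $w\in A^m$.
\end{enumerate}
\end{definition}

Thus the true future almost always passes the test, while anything close to a word independent of the past fails it at least half of the time.

\begin{lemma}\label{lem:two}
If $\mu_0\ne\mu_1$ are ergodic, then $\frac12(\mu_0+\mu_1)$ is separating.
\end{lemma}

\begin{proof}
Choose a word $u$ with $|\mu_0[u]-\mu_1[u]|=3\kappa>0$. Let $T_a$ be the set of words in $A^m$ in which the number of occurrences of $u$ is within $\kappa m$ of $m\mu_a[u]$. One change alters this number by at most $|u|$. Hence, with $\epsilon=\kappa/(3|u|)$, no word is within $\epsilon m$ of both $T_0$ and $T_1$.

Take $T=T_0$ if $u$ has limiting frequency $\mu_0[u]$ in the past, and $T=T_1$ otherwise. By the ergodic theorem each choice has probability $\frac12$, which gives (S2), and (S1) holds for large $m$.
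\end{proof}

\subsection{Measures that are not Bernoulli}\label{sec:nonB}

\begin{proposition}\label{prop:nonB}
An ergodic measure on $A^\ZZ$ that is not Bernoulli is separating.
\end{proposition}

Fix an ergodic $\mu$ and put
\[
\Delta_m=\sup_\nu\int\db(\mu^m_\xi,\mu^m_{\xi'})\,d\nu(\xi,\xi'),\qquad\Delta=\inf_m\Delta_m,
\]
where $\nu$ runs over the couplings of $\mu^-$ with itself. We first show that any two portions of the conditional measures can be matched at cost about $\Delta$ per unit mass.

\begin{lemma}\label{lem:residual}
For each $m$, let $\nu_m$ be a coupling of $\mu^-$ with itself. Let $\alpha\le\mu^m_\xi$ and $\alpha'\le\mu^m_{\xi'}$ be measures on $A^m$ that depend measurably on $(\xi,\xi')$ and have the same mass $a(\xi,\xi')$. Then, as $m\to\infty$,
\[
\int\db(\alpha,\alpha')\,d\nu_m\le\Delta\int a\,d\nu_m+o(1).
\]
\end{lemma}

\begin{proof}
Fix $\zeta>0$ and $k$ with $\Delta_k<\Delta+\zeta$. The random vector $\mu^k_\xi$ takes values in the compact simplex of probability measures on $A^k$, and every self-coupling of its law lifts to a self-coupling of $\mu^-$. Kantorovich duality \cite[Theorem 1.3]{Villani}, after averaging the two dual functions, gives a continuous $f$ on the simplex with
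\[
\db(p,p')\le f(p)+f(p'),\qquad I:=\int f(\mu^k_\xi)\,d\mu^-(\xi)<\tfrac12(\Delta+\zeta).
\]

Sample $(\xi,\xi')$ from $\nu_m$, and then $v$ from $\mu^m_\xi$. Let $B$ be an event with conditional probability $\alpha(v)/\mu^m_\xi(v)$ given $(\xi,\xi',v)$. Then $\PP(B)=\int a\,d\nu_m$, and given $(\xi,\xi')$ and $B$ the word $v$ has law $\alpha/a$.

For $0\le t\le m-k$, let $p_t$ be the conditional law of $v_{(t,t+k]}$ given $(\xi,\xi',v_{[1,t]})$. Let $\tilde p_t$ be its conditional law when $1_B$ is given as well. The expected relative entropy of $\tilde p_t$ with respect to $p_t$ is the conditional mutual information of $v_{(t,t+k]}$ and $1_B$. By the chain rule, the sum of these quantities over the $t$ in one residue class mod $k$ is at most $\log2$. The inequalities of Pinsker and Cauchy--Schwarz now give
\[
\frac1m\sum_t\EE\|\tilde p_t-p_t\|\le\sqrt{k/m}.
\]
The concatenation $\xi v$ is distributed as $x_{(-\infty,m]}$ under $\mu$, and $p_t=\mu^k_{(\sigma^tx)^-}$. So $\frac1m\sum_tf(p_t)\to I$ in $L^1$ by the ergodic theorem. Writing $F_t=f(p_t)+\|\tilde p_t-p_t\|$, we get
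\begin{equation}\label{eqn:F}
\EE\Big[1_B\frac1m\sum_tF_t\Big]=I\int a\,d\nu_m+o(1).
\end{equation}
Define $B',\tilde p'_t,F'_t$ in the same way from $\xi'$ and $\alpha'$. They also satisfy \eqref{eqn:F}.

Now fix $(\xi,\xi')$ with $a>0$ and a residue $0\le s<k$. Couple $\alpha/a$ with $\alpha'/a$ from left to right. On each block $(t,t+k]$ with $t\equiv s$, use an optimal coupling of the two conditional laws given the letters already chosen. These laws are $\tilde p_t$ and $\tilde p'_t$, and $\db(\tilde p_t,\tilde p'_t)\le F_t+F'_t$. On the fewer than $2k$ positions outside these blocks, couple the conditional laws arbitrarily. Multiplying the cost by $a$, averaging over $s$, and integrating gives
\[
\int\db(\alpha,\alpha')\,d\nu_m\le\frac{2k}m+\EE\Big[1_B\frac1m\sum_tF_t\Big]+\EE\Big[1_{B'}\frac1m\sum_tF'_t\Big].
\]
By \eqref{eqn:F} this is at most $(\Delta+\zeta)\int a\,d\nu_m+o(1)$, and $\zeta$ was arbitrary.
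\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonB}]
The product coupling and convexity of $\db$ show that $\int\db(\mu^m_\xi,\mu^m)\,d\mu^-\le\Delta_m$. Since $\mu$ is not very weak Bernoulli, $\Delta>0$. Put $\epsilon=\Delta/4$, and choose couplings $\nu_m$ with
$\int\db(\mu^m_\xi,\mu^m_{\xi'})\,d\nu_m\ge\Delta-1/m$.

For each $(\xi,\xi')$, consider the measures on $\{(v,v'):d_H(v,v')\le2\epsilon m\}$ whose marginals are at most $\mu^m_\xi$ and $\mu^m_{\xi'}$. Choose one of maximal mass $\eta=\eta(\xi,\xi')$. This is a finite linear program, so the choice can be made measurably. Subtracting its marginals from $\mu^m_\xi$ and $\mu^m_{\xi'}$ leaves measures $\alpha,\alpha'$ of mass $1-\eta$, and
\[
\db(\mu^m_\xi,\mu^m_{\xi'})\le2\epsilon\eta+\db(\alpha,\alpha').
\]
With $\eta_m=\int\eta\,d\nu_m$, Lemma \ref{lem:residual} gives
$\Delta\le\frac12\Delta\eta_m+\Delta(1-\eta_m)+o(1)$. Therefore $\eta_m\to0$.

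By the max-flow min-cut theorem, for each $(\xi,\xi')$ there are sets $U,U'\subset A^m$ such that $d_H(v,v')>2\epsilon m$ for all $v\in U$ and $v'\in U'$, and
\[
\mu^m_\xi(A^m\setminus U)+\mu^m_{\xi'}(A^m\setminus U')=\eta.
\]
Sample $(\xi,\xi')$ from $\nu_m$ and output $(\xi,U)$ or $(\xi',U')$, each with probability $\frac12$. The first coordinate of the output has law $\mu^-$. Take as the test the conditional law of the second coordinate given the first. The probability in (S1) is then $\eta_m/2$, which tends to $0$. Condition (S2) holds because no word is within $\epsilon m$ of both $U$ and $U'$.
\end{proof}

\subsection{A random concatenation}\label{sec:random}

The rest of this section proves the following result.

\begin{theorem}\label{thm:nosep}
If $X$ has RAS for a mistake function satisfying \eqref{eqn:hyp}, and $\ph$ has the Bowen property, then no equilibrium state of $\ph$ is separating.
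\end{theorem}

Suppose that $\mu$ is a separating equilibrium state, with constant $\epsilon$. Choose $\gamma'$ and $\gamma$ with
\[
\liminf\frac{g(n)}{\log\log n}<\gamma'<\gamma<\frac12,
\]
and put $\beta=\frac12(\frac12-\gamma)$ and $b=\lceil2/\epsilon\rceil$. Fix an integer $K\ge\max(b,2)$ with
\begin{equation}\label{eqn:K}
\log(2b)+1\le\beta\log K.
\end{equation}
We use tests with $\delta=K^{-2}$. Take a large $N$ with $G:=g(N)\le\gamma'\lambda$, where $\lambda=\log\log N$, and set
\[
J_0=\lceil\lambda^3\rceil,\qquad J=\lfloor\log_K(N/2)\rfloor.
\]
The construction also depends on a number of rounds $R$ and a probability vector $q=(q_j)_{J_0\le j\le J}$. Implied constants, and the meaning of ``$N$ large'', will not depend on $R$ or $q$.

For $u\in\LL(X)$, possibly empty, and $v\in\LL_N(X)$, use RAS to fix a word $c(u,v)$ with $d_H(c(u,v),v)\le G$ and $u\,c(u,v)\in\LL(X)$.

Let $(x^r,j_r,\ell_r)$, $r\ge1$, be i.i.d.\ triples. Here $x^r$ has law $\mu$ and is independent of $(j_r,\ell_r)$, the index $j_r$ has law $q$, and given $j_r$ the length $\ell_r$ is uniform on the integers in $(K^{j_r},2K^{j_r}]$. Put
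\[
W_r=x^r_{[1,\ell_r]},\qquad\bar\jmath=\EE j_r\ge\lambda^3,\qquad\bar\ell=\EE\ell_r.
\]
Define recursively
\[
V_r=c\big(\overline W_1\cdots\overline W_{r-1},\,x^r_{[1,N]}\big),\qquad\overline W_r=(V_r)_{[1,\ell_r]}.
\]
Then $\overline W_1\cdots\overline W_r\in\LL(X)$ for every $r$.

Let $M_r$ be the set of positions at which $V_r$ differs from $x^r_{[1,N]}$. We have $|M_r|\le G$. Since we correct $N$ letters before cutting, $M_r$ is independent of $(j_r,\ell_r)$. Let $D_r$ be the list of pairs $(t,x^r_t)$ with $t\in M_r$ and $t\le\ell_r$. This list allows us to undo the changes in $\overline W_r$.

The positions of the changes may react to the lengths used in earlier rounds. We deal with this by choosing $q$ as a fixed point.

\begin{lemma}\label{lem:cost}
If $N$ is large, then for every $R$ there is $q$ such that
\[
\frac1R\sum_{r=1}^RH(D_r)\le\gamma\bar\jmath\log K+O(\lambda^2).
\]
\end{lemma}

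\begin{proof}
Put
\[
c_j(q)=\frac1R\sum_{r=1}^R\EE\sum_{t\in M_r,\ t\le2K^j}\log t.
\]
This is a polynomial in $q$. Given $t\le2K^J$, let $i\ge J_0$ be minimal with $t\le2K^i$. Then
\[
\sum_{j\ge i}\frac{\log t}{j^2}\le\frac{i+1}{i-1}\log K\le\frac{J_0+1}{J_0-1}\log K.
\]
Since $|M_r|\le\gamma'\lambda$, it follows that as $N\to\infty$,
\[
\sum_{j=J_0}^J\frac{c_j(q)}{j^2}\le(\gamma'+o(1))\lambda\log K,
\quad\text{while}\quad
\sum_{j=J_0}^J\frac{\gamma j\log K}{j^2}=(\gamma+o(1))\lambda\log K.
\]
So for large $N$ and every $q$, at least one of the numbers
\[
f_j(q)=\max\{0,\ \gamma j\log K-c_j(q)\}
\]
is positive. By Brouwer's theorem, the map $q\mapsto\big(f_j(q)/\sum_if_i(q)\big)_j$ has a fixed point $q$. For this $q$ we have $c_j(q)<\gamma j\log K$ whenever $q_j>0$. As $M_r$ is independent of $j_r$,
\begin{equation}\label{eqn:cost}
\frac1R\sum_{r=1}^R\EE\sum_{t\in M_r,\ t\le\ell_r}\log t\le\sum_jq_jc_j(q)\le\gamma\bar\jmath\log K.
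\end{equation}

Give a list $(t_1,a_1),\dots,(t_k,a_k)$ with $k\le G$ and $t_i\le N$ the weight
\[
\frac1{G+1}\prod_{i=1}^k\frac1{t_i|A|(1+\log N)}.
\]
These weights sum to at most $1$, and $G\log(|A|(1+\log N))=O(\lambda^2)$. The lemma follows from Gibbs' inequality and \eqref{eqn:cost}.
\end{proof}

\subsection{Locating the cuts}\label{sec:cuts}

Let $Y^r$ be the restriction to $(-\infty,2N]$ of the sequence
\[
x^r_{(-\infty,\ell_r]}\,\overline W_{r+1}\overline W_{r+2}\cdots,
\]
indexed so that it agrees with $x^r$ up to time $\ell_r$. The next lemma says that $Y^r$ reveals nearly half of the information in $\ell_r$.

\begin{lemma}\label{lem:cuts}
If $N$ is large, then for all $q$ and $r$,
\[
H(\ell_r\mid j_r,Y^r)\le\big(\tfrac12+\beta\big)\bar\jmath\log K+O(\lambda).
\]
\end{lemma}

\begin{proof}
Condition on $j_r=j$, and write $\ell_r=K^j+1+\sum_{i=0}^{j-1}d_iK^i$ with digits $0\le d_i<K$. The digits with $i<\lambda$ have total entropy $O(\lambda)$. By the chain rule it suffices to prove, for $\lambda\le i<j$, that
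\begin{equation}\label{eqn:digit}
H(d_i\mid Y^r,d_{i+1},\dots,d_{j-1})\le\big(\tfrac12+\beta\big)\log K.
\end{equation}

Put $s=K^i$ and $m=bs$. Since $m\ge K^\lambda$, a test of length $m$ is available when $N$ is large. The higher digits determine $t=K^j+\sum_{i'>i}d_{i'}K^{i'}$, and
\[
t+d_is<\ell_r\le t+(d_i+1)s.
\]
For each $0\le e<K$, draw a set $T_e$ from $Y^r_{(-\infty,t+es]}$, shifted to end at time $0$. Say that $e$ \emph{fails} if $Y^r_{(t+es,\,t+es+m]}\notin T_e$. All these windows end by time $2K^j+bK^{j-1}\le2N$.

We estimate the probabilities of failure conditionally on $\ell_r$. If $e\le d_i-b$, then the window ends before $\ell_r$, so it and its past are parts of $x^r$. By stationarity and (S1), $e$ fails with probability at most $K^{-2}$.

If $e=d_i$, then $T_e$ is still drawn from a past of $x^r$. Let $w$ consist of the first $m$ letters of
\[
a^{\ell_r-t-d_is}\,W_{r+1}W_{r+2}\cdots,
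\]
where $a$ is a fixed letter. This word uses the \emph{uncorrected} pieces, so it is independent of $T_e$. The window meets at most $1+m/K^{J_0}$ of the pieces $\overline W_{r+1},\overline W_{r+2},\dots$. It therefore differs from $w$ in at most
\[
s+G\big(1+m/K^{J_0}\big)\le\epsilon m
\]
places. Here we used $s\le\epsilon m/2$, and $G(K^{-\lambda}+K^{-J_0})\le\epsilon/2$ for large $N$. If $e$ does not fail, then $d_H(w,T_e)\le\epsilon m$. By (S2), $e=d_i$ fails with probability at least $\frac12$.

Hence, with probability at least $\frac12-\frac1K$, there is a least failing $e$ and it satisfies $e\le d_i<e+b$. This $e$ is a function of $Y^r$, the higher digits, and independent randomness. Conditioning also on whether this event occurs bounds the left side of \eqref{eqn:digit} by
\[
\log2+\log b+\Big(\frac12+\frac1K\Big)\log K,
\]
and \eqref{eqn:digit} follows from \eqref{eqn:K}.
\end{proof}

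\subsection{Completion of the proof}\label{sec:complete}

\begin{proof}[Proof of Theorem \ref{thm:nosep}]
Given $R$, take $q$ from Lemma \ref{lem:cost}. Let
\[
Z=\overline W_1\cdots\overline W_{R+2N}\in\LL(X),
\]
and let $\Xi$ be the sequence of all the pasts $(x^r)^-$. The words $W_r$ are conditionally independent given $\Xi$, and $j_r$ is a function of $\ell_r=|W_r|$. By \eqref{eqn:cond},
\[
H(W_r\mid\Xi)=H(q)+\bar\jmath\log K+\bar\ell\,h(\mu).
\]

Let $r\le R$. The words $W_1,\dots,W_{r-1}$ determine where $\overline W_r$ begins in $Z$. Together with $Z$, $\Xi$ and $D_r$, they determine $Y^r$. In turn, $Y^r$ and $\ell_r$ determine $W_r$. Thus
\[
H(W_r\mid Z,\Xi,W_1,\dots,W_{r-1})\le H(q)+H(D_r)+H(\ell_r\mid j_r,Y^r).
\]
Now apply Lemmas \ref{lem:cost} and \ref{lem:cuts}. Since $1-\gamma-(\frac12+\beta)=\beta$,
\begin{equation}\label{eqn:HZ}
\begin{aligned}
H(Z)&\ge H(W_1,\dots,W_R\mid\Xi)-H(W_1,\dots,W_R\mid Z,\Xi)\\
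&\ge R\big(\bar\ell\,h(\mu)+\beta\bar\jmath\log K-O(\lambda^2)\big).
\end{aligned}
\end{equation}

Each $\overline W_r$ consists of at most $G$ changed letters and at most $G+1$ intervals on which it agrees with $x^r$. By the Bowen property, for any point of $X$ in $[Z]$, the sum of $\ph$ over the $r$th piece is within $O(\lambda)$ of $S_{\ell_r}\ph(x^r)$. Therefore
\begin{equation}\label{eqn:PhiZ}
\EE\Phi(Z)\ge(R+2N)\Big(\bar\ell\int\ph\,d\mu-O(\lambda)\Big).
\end{equation}

We have $\EE|Z|=(R+2N)\bar\ell$ and $P(\ph)=h(\mu)+\int\ph\,d\mu$. Adding \eqref{eqn:HZ} and \eqref{eqn:PhiZ}, and using $\bar\jmath\ge\lambda^3$, gives
\[
H(Z)+\EE\Phi(Z)-P(\ph)\EE|Z|\ge R\big(\beta\lambda^3\log K-O(\lambda^2)\big)-C_N,
\]
where $C_N$ does not depend on $R$. Fix $N$ so large that the coefficient of $R$ is at least $1$. Since $|Z|\le N(R+2N)$, letting $R\to\infty$ contradicts Lemma \ref{lem:gibbs}.
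\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After reflection, $X$ has RAS. If $\ph$ had more than one equilibrium state, it would have two distinct ergodic ones. Their average would be a separating equilibrium state by Lemma \ref{lem:two}, contrary to Theorem \ref{thm:nosep}. So there is exactly one equilibrium state, and it is ergodic. It is Bernoulli by Proposition \ref{prop:nonB} and Theorem \ref{thm:nosep}.
\end{proof}

\section{Other proofs}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:disjoint}: the example}

Suppose \eqref{eqn:disjoint} holds, and choose $C\ge0$ with $g(n)\ge\log_2\log_2n-C$ for all $n\ge2$. Fix an integer $a$ with $\log_2(a-1)\ge C+2$, and let $B=\ZZ/2^a\ZZ\times\ZZ/2\ZZ$.

For $r\ge1$, let $\mathcal C_r$ be the set of words over $B$ of length $2^r-1$ whose first coordinates sum to zero and whose second coordinates form a word of the binary Hamming code. This set has density $2^{-a-r}$. Every word of this length is within one change of $\mathcal C_r$. Indeed, the Hamming code has covering radius $1$, and the sum can be corrected at the same position.

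Put $r_1=1$ and $r_{k+1}=\sum_{i\le k}(r_i+a-2)$. Divide $\NN$ into consecutive intervals $I_1,I_2,\dots$ with $|I_k|=2^{r_k}-1$. Let $\mathcal T_n$ be the set of $w\in B^n$ such that $w_{I_k}\in\mathcal C_{r_k}$ whenever $I_k\subset[1,n]$, and let $k(n)\ge1$ be the number of such intervals. Every word in $B^n$ is within $k(n)$ changes of $\mathcal T_n$.

We have $r_k\ge2^{k-2}(a-1)$ for $k\ge2$. If $k(n)\ge2$ then $n\ge2^{r_{k(n)}}$, and so $k(n)\le\log_2\log_2n-C$. Thus $k(n)\le g(n)$ for all $n$.

There are fewer than $2^{r_{k+1}}$ values of $n$ with $k(n)=k$, and for each of them $\mathcal T_n$ has density $2^{-r_{k+1}-2k}$. Hence
\begin{equation}\label{eqn:third}
\sum_{n\ge1}|\mathcal T_n|\,|B|^{-n}\le\sum_{k\ge1}4^{-k}=\frac13.
\end{equation}

Take the alphabet $\{+,-\}\times B$. Call a word \emph{pure} if its sign is constant, and \emph{coded} if in addition its $B$-part lies in some $\mathcal T_n$. Consider the words $w_0w_1\cdots w_p$ with $p\ge0$, where $w_0$ is pure and $w_1,\dots,w_p$ are coded. Nonempty prefixes of coded words are coded, so this collection is closed under taking subwords. Its members extend in both directions, so it is the language of a subshift $X$.

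To append $v=v_0v_1\cdots v_p$ to a word of $\LL(X)$, it is enough to make $v_0$ coded. This takes at most $k(|v_0|)\le k(|v|)\le g(|v|)$ changes, so $X$ has RAS for $g$. By \eqref{eqn:third},
\[
|\LL_n(X)|\le2|B|^n\sum_{p\ge0}(2/3)^p=6|B|^n.
\]
Since $X$ contains the two full shifts of constant sign, $h(X)=\log|B|$. Their uniform measures are MMEs with disjoint supports.

\subsection{Proof of Theorem \ref{thm:disjoint}: the converse}

Suppose that \eqref{eqn:disjoint} fails, that $X$ has RAS for $g$, and that two MMEs have disjoint supports $Y_0$ and $Y_1$. Put $h=h(X)$. Then $|\LL_n(Y_a)|\ge e^{nh}$ for $a=0,1$ and all $n$. By compactness there is $M$ with $\LL_M(Y_0)\cap\LL_M(Y_1)=\varnothing$.

Let $f(t)=\lceil Ct\log^2(2t)\rceil$, with $C$ so large that $f(t)\ge t$ and $\sum_{t\ge1}|A|/f(t)\le\frac14$. Given positions $t_1<\dots<t_k$, put
\[
\Lambda_i=8Mf(t_1)\cdots f(t_i)\qquad(0\le i\le k).
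\]

\begin{lemma}\label{lem:gap}
There is $N$ with the following property. Whenever $0\le k\le g(N)$ and $1\le t_1<\dots<t_k<t_{k+1}=N+1$, some $0\le i\le k$ has $t_{i+1}>2\Lambda_i$.
\end{lemma}

\begin{proof}
Suppose $t_{i+1}\le2\Lambda_i$ for all $i$. Then $u_i=\log\Lambda_i$ satisfies
\[
u_{i+1}\le2u_i+2\log u_i+O(1),
\]
with a constant independent of $N$ and of the positions. This gives first $u_i=O(3^i)$, then $u_{i+1}\le2u_i+O(i+1)$, and finally $u_i=O(2^i)$. Since $N<2\Lambda_k$, we get $\log N=O(2^{g(N)})$. As \eqref{eqn:disjoint} fails, this is false for a suitable $N$.
\end{proof}

Fix this $N$. Choose words independently and uniformly from $\LL_n(Y_0)$ and $\LL_n(Y_1)$. We shuffle them into a word of $\LL(X)$ by reading from them in alternate turns.

If the word whose turn it is has fewer than $N$ unread letters, stop. Otherwise, correct its next $N$ letters by a fixed RAS rule, so that they may follow the output so far. Let $t_1<\dots<t_k$ be the positions changed, and take the least $i$ provided by Lemma \ref{lem:gap}. Choose $\ell$ uniformly from $(\Lambda_i,2\Lambda_i]$, append the first $\ell$ corrected letters to the output, and mark $\ell$ letters as read.

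The appended piece contains exactly $i$ changes, and $M(i+1)\le\ell\le N$. There are at least $n/N-1$ turns. The probability of a given outcome is at most $e^{-2nh}$ times the product over all turns of $1/\Lambda_i$.

Consider a piece read from $Y_a$. Take the final output from the start of this piece onwards, and undo the changes in this piece. The longest prefix that lies in $\LL(Y_a)$ has length $\ell+o$ for some $o\ge0$, which we call the \emph{overshoot}. The last piece has overshoot $0$. If there is a next piece and it has $i'$ changes, then one of its first $i'+1$ blocks of length $M$ is unchanged and lies in $\LL(Y_{1-a})$. Hence $o<M(i'+1)$.

The \emph{record} of a turn lists the positions and original letters of its changes, together with the overshoot of the preceding piece (or $0$ for the first turn). Reading from left to right, we can recover the whole outcome from the output, the two unread remainders, and the records. The sum of $1/\Lambda_i$ over all possible records of one turn is at most
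\[
\sum_{i\ge0}M(i+1)\cdot\frac{4^{-i}}{8M}=\frac29.
\]
The output and the two remainders are words of $\LL(X)$ of total length $2n$, so there are at most $e^{2nh+o(n)}$ possibilities for them. Summing the probabilities of all outcomes gives
\[
1\le e^{o(n)}\sum_{R\ge n/N-1}(2/9)^R,
\]
which is false for large $n$. This completes the proof of Theorem \ref{thm:disjoint}.

\subsection{Proof of Theorem \ref{thm:fail}(a)}

Choose positive integers $a_1<a_2<\cdots$ growing so fast that
\[
g_0(n):=1+7\,\#\{k:a_k<n\}
\]
satisfies $g_0\le g$ and $g_0(n)=o(\log\log n)$. Both of our examples will have RAS for $g_0$, and hence a unique MME by Theorem \ref{thm:main}.

Choose primes $p_1<p_2<\cdots$ with $\sum_k(2a_k+1)/p_k<1$. We will choose sets $\mathcal W_k\subset\{1,2,3,4\}^{p_k}$, each containing exactly one cyclic rotation of every nonconstant word. For $y\in\{1,2,3,4\}^\ZZ$, we use the following terms.
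\begin{itemize}
\item A time $t$ has \emph{level $k$} if $y_{(t-3p_k,t]}=www$ for some $w\in\mathcal W_k$.
\item A time $t$ is \emph{$k$-blocked} if $y$ agrees on $(t-a_k-2p_k,\,t-a_k]$ with a $p_k$-periodic sequence that has a time of level $k$ within distance $a_k$ of $t$.
\end{itemize}
Both properties depend only on $y_{(t-3p_k,t]}$. Since $p_k$ is prime, distinct times of level $k$ are at least $p_k$ apart. Since $2a_k\le p_k$, every time within distance $a_k$ of a time of level $k$ is $k$-blocked. Two $k$-blocked times less than $p_k$ apart determine the same periodic sequence, so at most $2a_k+1$ of any $p_k$ consecutive times are $k$-blocked.

Suppose $\mathcal W_j$ has been chosen for $j<k$. By the last observation and the choice of the primes, every sequence has a time that is not $j$-blocked for any $j<k$. From each orbit of nonconstant $p_k$-periodic sequences, choose one sequence $y$ and one such time $t$, and put $y_{(t-p_k,t]}$ in $\mathcal W_k$. Then in any sequence, a time of level $k$ is not $j$-blocked for $j<k$. Consequently, times of levels $j<k$ are more than $a_j$ apart. In particular, a time has at most one level.

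Join $t-p_k$ to $t$ by an edge whenever both have level $k$. Each time has at most one earlier neighbor and at most one later neighbor. Let $X$ be the subshift of pairs $(y,z)$ in which $z\in\{1,2,3\}^\ZZ$ is a proper coloring of the graph defined by $y$. Every $y$ has such a coloring, so $h(X)\ge\log4$.

To check RAS, let $u,v\in\LL(X)$ with $|v|=n$. Splice a point of $X$ in which $u$ ends at time $0$ with one in which $v$ begins at time $1$. An edge of level $k$ ending at $t$ is determined by $y_{(t-4p_k,t]}$. So an improperly colored edge of level $k$ ending at a time $t\le n$ must have $1\le t<4p_k$.

There are at most four such times for each $k$ with $a_k<n$. There is at most one for all the other $k$ together, by the spacing of the levels. Recolor these times one at a time, avoiding the colors of their neighbors. Then recolor the times after $n$ from left to right. The result is a point of $X$ in which $u$ is unchanged and at most $g_0(n)$ letters of $v$ have changed.

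Now let $(y,z)\in X$ have period $p_k$. If $y$ were nonconstant, there would be an edge joining some $t-p_k$ to $t$, contradicting $z_{t-p_k}=z_t$. So the periodic orbit measures of periods $p_k$ are all carried by the subshift on which $y$ is constant. This subshift has entropy $\log3<h(X)$, so none of their limit points is the MME.

\subsection{Proof of Theorem \ref{thm:fail}(b)}

Keep $a_k$ and $g_0$ as above. Put $Q_k=5^{a_k+2}$ and $d_k=Q_k^4$. Over the alphabet $\{0,1,2,+,-\}$, a \emph{$k$-marker} is an occurrence of one of the words ${\pm}1^{a_k}2$, and its first letter is its \emph{sign}. Distinct markers cannot overlap. Let $X$ consist of the sequences in which, for every $k$, distinct $k$-markers start more than $d_k$ apart, and more than $7d_k$ apart if their signs differ. Then $X\supset\{0,1\}^\ZZ$, so $h(X)>0$.

To append $v$ to $u$, replace the first letter of $v$ by $0$. Then, for each $k$, replace the signs of the first seven $k$-markers in $v$ by $0$ (or all of them, if there are fewer). No marker crosses the junction, and every remaining $k$-marker in $v$ starts more than $7d_k$ after it. Padding with zeros gives a point of $X$. Hence $X$ has RAS for $g_0$. Let $\mu$ be its unique MME.

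Let $\psi_k(x)=\pm1$ if a $k$-marker of that sign starts at $0$, and $\psi_k(x)=0$ otherwise. The function $\psi=\sum_k2^{-a_k}\psi_k$ is Lipschitz. Reversing the signs of all $k$-markers is an automorphism $\tau_k$ of $X$, so it preserves $\mu$. It negates $\psi_k$ and fixes every other $\psi_j$. In particular $\int\psi\,d\mu=0$.

Fix $k$, write $a,Q,d$ for $a_k,Q_k,d_k$, and say ``marker'' for ``$k$-marker''. Let $\rho\le1/d$ be the probability that a marker starts at $0$. We apply Lemma \ref{lem:extender} three times.

\emph{Markers are frequent.} If no marker starts in $[-7d,7d]$, we may write a marker at $0$ and remain in $X$. On words indexed by $[-7d,7d+a+1]$, this operation is at most $Q$-to-one. Thus $1-(14d+1)\rho\le Q\rho$, and so $\rho\ge1/(16d)$.

\emph{A change of sign is no more likely than a long gap without one.} Call the gap between consecutive markers \emph{long} if their starting points are more than $7d$ apart. Let $F$ be the event that a marker starts at $0$ and the next one has the opposite sign, which forces a long gap. Let $F'$ be the event that a marker starts at $0$, the following gap is long, and the next marker has the same sign.

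By Poincar\'e recurrence, almost every point of $F$ has a second long gap to the right of $0$. Reverse the signs of the markers between the first two long gaps. To see that Lemma \ref{lem:extender} applies, partition $F$ modulo a null set into cylinders running from $0$ to $7d+a+1$ places beyond the start of the last of these markers. The reversal is legal in every context and maps these cylinders to disjoint cylinders in $F'$. Hence $\mu(F)\le\mu(F')$.

\emph{Such gaps are rare.} The event $F'$ is contained in the event $F''$ that a marker starts at $0$, none starts in $(0,7d]$, and none of the opposite sign starts in $(0,14d]$. On $F''$ we may write three more markers of the same sign, starting at any
\[
s_1\in(d,2d],\qquad s_2\in(3d,4d],\qquad s_3\in(5d,6d].
\]
The resulting word on $[0,14d+a+1]$ determines $(s_1,s_2,s_3)$ and has at most $Q^3$ preimages. Therefore $d^3\mu(F'')\le Q^3\rho$, and $\mu(F)\le Q^3d^{-4}$.

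Now take $n=d^3$. The number of markers starting in $[1,n]$ is at most $d^2$ and has mean $n\rho\ge d^2/16$. So it is at least $d^2/32$ with probability at least $1/32$. The probability that these markers do not all have the same sign is at most $n\mu(F)\le1/Q\le1/125$. Hence
\[
\mu\big(|S_n\psi_k|\ge d^2/32\big)\ge\tfrac1{32}-\tfrac1{125}.
\]
Since $S_n\psi-S_n\psi\circ\tau_k=2\cdot2^{-a}S_n\psi_k$, for each $x$ in this event either $x$ or $\tau_kx$ has $|S_n\psi|\ge2^{-a}d^2/32$. As $d^2/\sqrt n=Q^2$, we conclude that
\[
\mu\Big(\frac{|S_n\psi|}{\sqrt n}\ge\frac{2^{-a}Q^2}{32}\Big)\ge\frac1{100}.
\]
We have $2^{-a_k}Q_k^2\to\infty$, so the laws of $S_n\psi/\sqrt n$ are not tight. Summable correlations would bound their variances and make them tight. This completes the proof of Theorem \ref{thm:fail}.

\end{document}
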